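# A short proof of the Debussche–Vovelle diffusion limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debussche and Vovelle proved that the density of a linear kinetic equation with a fast random potential converges in law to the solution of a stochastic heat equation. We give a short proof of the full theorem. One weighted energy inequality reduces the problem to a potential with finitely many Fourier modes. For such a potential, the same inequality gives a deterministic diffusion limit, and only the finite-dimensional invariance principle is needed to conclude. The proof does not use the Markov property. It also gives convergence in $L^2_{t,x}$ with no further assumption on the velocities.

## 1. The theorem

Let $(V,\mu)$ be a probability space, and write $\bar f=\int_V f\,d\mu$ and $Lf=\bar f-f$. Let $a\in L^\infty(V;\mathbb R^d)$ satisfy
$$\bar a=0,\qquad K:=\overline{a\otimes a}>0 .$$
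We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\mathbb T^d\times V)$ and of its subspace $L^2(\mathbb T^d)$. The kinetic equation is
$$\partial_t f^\varepsilon=A_\varepsilon f^\varepsilon+\frac1\varepsilon\, m\Big(\frac t{\varepsilon^2},x\Big)f^\varepsilon,\qquad f^\varepsilon(0)=f_0^\varepsilon,\qquad A_\varepsilon:=-\frac1\varepsilon\, a\cdot\nabla_x+\frac1{\varepsilon^2}L. \tag{1}$$

We assume the following about the noise.

**(H)** There is a process $r$ such that $(m,r)$ is a stationary, ergodic, progressively measurable process with values in $C(\mathbb T^d)^2$. It satisfies $\|m(t)\|_{W^{1,\infty}},\|r(t)\|_{W^{1,\infty}}\le C_*$, and for every $x$,
$$Z(t,x):=r(t,x)+\int_0^t m(s,x)\,ds$$
is a càdlàg martingale.

On bounded time intervals $Z$ is bounded and uniformly Lipschitz in $x$. It is therefore also a càdlàg martingale with values in $C(\mathbb T^d)$. Put
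$$k(x,y)=\mathbb E\big[m(0,x)r(0,y)+m(0,y)r(0,x)\big],\qquad F(x)=k(x,x), \tag{2}$$
and let $Q$ be the operator on $L^2(\mathbb T^d)$ with kernel $k$. We show in §4.1 that $Q\ge0$.

**Theorem.** *Assume (H). Let $(f_0^\varepsilon)$ be bounded in $L^2(\mathbb T^d\times V)$, with $\overline{f_0^\varepsilon}\to\rho_0$ in $L^2(\mathbb T^d)$. Then, for all $T,\eta>0$, the density $\rho^\varepsilon=\overline{f^\varepsilon}$ converges in law in $\mathcal X=C([0,T];H^{-\eta}(\mathbb T^d))$ to the solution of*
$$d\rho=\operatorname{div}(K\nabla\rho)\,dt+\tfrac12F\rho\,dt+\rho\,Q^{1/2}dW,\qquad\rho(0)=\rho_0, \tag{3}$$
*where $W$ is a cylindrical Wiener process on $L^2(\mathbb T^d)$.*

**This contains Theorem 3 of [DV].** In [DV, §2.2], $m$ is a stationary, ergodic, stochastically continuous Markov process with semigroup $P_t$ and generator $M$. With $\psi_x(n)=n(x)$, take
$$r(t,x)=-M^{-1}\psi_x(m(t))=\int_0^\infty P_s\psi_x(m(t))\,ds .$$
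The bounds in (H) are then their assumed bounds on $m$ and $M^{-1}I(m)$. The martingale property of $Z$ is their martingale assumption for the function $M^{-1}\psi_x$.

The kernels also agree. The integral $\int_0^tP_s\psi_x(m(0))\,ds$ equals $r(0,x)-\mathbb E[r(t,x)\mid m(0)]$, so it is bounded. By dominated convergence,
$$\int_0^\infty\mathbb E[m(0,y)m(s,x)]\,ds=\mathbb E[m(0,y)r(0,x)].$$
By stationarity, (2) is therefore their kernel $\int_{\mathbb R}\mathbb E[m(0,y)m(s,x)]\,ds$.

## 2. Previous work and what is new

The theorem is due to Debussche and Vovelle [DV]. They prove it by extending the perturbed test function method of Papanicolaou, Stroock and Varadhan [PSV] to infinite dimensions.

Rakotonirina-Ricquebourg [R] treats unbounded Markov noises with values in $C^{2\lfloor d/2\rfloor+4}$ by adding stopping times to that method. He also obtains convergence in $L^2_{t,x}$ through an averaging lemma, under a nondegeneracy condition that excludes discrete velocities. The related papers [BR, DDV] also use perturbed test functions. To my knowledge, the proof in [DV] is the simplest previous proof of the theorem.

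The new proof rests on two statements.

* If the potential has finitely many Fourier modes, uniform convergence of its time integral implies convergence of the density. This is deterministic (Lemma 2).
* Replacing the potential by one with finitely many modes changes the solution only slightly, uniformly for small $\varepsilon$ (Lemma 4). This is the key step. It is an energy estimate for a triangular $2\times2$ system.

The steps of the two proofs compare as follows.

| In [DV] | Here |
|---|---|
| Positivity of $Q$ by a long-time limit (Lemma 1) | One exact identity |
| Generator of $(f^\varepsilon,m^\varepsilon)$, its martingales and their brackets (§3.2) | One product rule |
| Two correctors for $C^3$ functionals on $L^2$, and the limit generator (§4) | Two velocity moments |
| Moments of all orders by Burkholder–Davis–Gundy (§5.1) | Doob's supermartingale inequality |
| Tightness through an auxiliary process and Kolmogorov's criterion (§5.2) | Arzelà–Ascoli for a deterministic sequence |
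| Martingale problem, martingale representation, uniqueness in law (§5.3) | Finite-dimensional invariance principle and Itô's formula |

There are two by-products. Neither the Markov property nor any Poisson equation for quadratic functionals of $m$ is needed. Also, convergence holds in $L^2_{t,x}$ without a nondegeneracy condition (§5). The argument uses the linearity of (1), and I make no claim about nonlinear variants or the unbounded noises of [R].

Several ingredients are borrowed. The martingale $Z$ is Gordin's decomposition [G]. The exponential change of unknown goes back to Doss [D] and Sussmann [S]. Continuity with respect to a one-dimensional driver was used for Schrödinger equations in [M, dBD]. An $L^2$ bound in terms of the $C^1$ norm of the integrated noise appears in [R]. The weight in Lemma 4 is a matrix version of the one in [DV, §5.1]. No result of these papers is assumed.

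## 3. Standard tools

Besides the theorems of Mercer, Birkhoff and Arzelà–Ascoli, we use five textbook facts.

**(T1) The equation at fixed $\varepsilon$.** The operator $A_\varepsilon$ is a bounded perturbation of free transport, so it generates a semigroup on both $L^2_{x,v}$ and $L^2(V;H^1)$. Let $p(t,x)$ be a scalar or matrix potential that is bounded in $W^{1,\infty}_x$. Picard iteration solves $\partial_tU=A_\varepsilon U+pU$ uniquely in either space, with $\sup_{t\le T}\|U(t)\|\le C_\varepsilon\|U(0)\|$ in the corresponding norm. For data in $L^2(V;H^1)$, the solution is Lipschitz in time with values in $L^2_{x,v}$. We do energy computations for such data, and the resulting bounds extend to $L^2_{x,v}$ by density.

**(T2) Doob's inequality.** Let $\Theta\ge0$ be càdlàg, let $\Theta_t-\int_0^tD_s\,ds$ be a local martingale, and suppose $D\le C\Theta$ with $C\geq 0$. Then $e^{-Ct}\Theta_t$ is a nonnegative supermartingale, so
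$$\mathbb P\Big(\sup_{t\le T}\Theta_t\ge\lambda\Big)\le e^{CT}\,\mathbb E\Theta_0/\lambda .$$

**(T3) Martingale invariance principle** [EK, Theorem 7.1.4]. Let $N$ be a càdlàg martingale in $\mathbb R^n$ with $N(0)=0$ and bounded jumps. Suppose its quadratic covariation satisfies $[N]_t/t\to\Sigma$ in probability, for a constant matrix $\Sigma$. Then $\varepsilon N(\cdot/\varepsilon^2)$ converges in law to a Brownian motion with covariance $\Sigma$.

**(T4) Extended continuous mapping theorem** [V, Theorem 18.11]. Let $\Gamma_n,\Gamma$ be maps between metric spaces, with $\Gamma_n$ defined on a subset $\mathcal C_n$. Suppose $\Gamma_n(b_n)\to\Gamma(b)$ along any subsequence for which $\mathcal C_n\ni b_n\to b$. If $B_n\in\mathcal C_n$, $B_n\to B$ in law and $\Gamma(B)$ is measurable, then $\Gamma_n(B_n)\to\Gamma(B)$ in law.

**(T5) Linear parabolic SPDEs** [PR, Theorems 4.2.4 and 4.2.5]. Let $\beta_i$ be independent Brownian motions, and let $q_i$ be functions on $\mathbb T^d$ with $\sum_i q_i^2$ bounded. Then
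$$d\rho=\Big(\operatorname{div}(K\nabla\rho)+\tfrac12\sum_iq_i^2\rho\Big)dt+\sum_iq_i\rho\,d\beta_i,\qquad\rho(0)=\rho_0, \tag{4}$$
has a unique solution in $L^2(\Omega;C_tL^2\cap L^2_tH^1)$.

Moreover, suppose $dX=Y\,dt+\sum_i G_i\,d\beta_i$ with $X(0)\in L^2$, where $X$, $Y$ and $(G_i)$ are progressively measurable and square integrable in $(\omega,t)$, with values in $H^1$, $H^{-1}$ and $\ell^2(L^2)$. Then Itô's formula holds:
$$d\|X\|^2=\Big(2\langle Y,X\rangle+\sum_i\|G_i\|^2\Big)dt+2\sum_i(X,G_i)\,d\beta_i .$$
Polarization gives the product rule for two such processes.

## 4. Proof of the theorem

We may assume $\eta\le1$. Matrices carry the Euclidean norm $|\cdot|$.

### 4.1. The covariance

Let $\ell$ be a bounded linear functional on $C(\mathbb T^d)$. Write $m_t,r_t,Z_t$ for the images of $m(t),r(t),Z(t)$ under $\ell$, and put $J=\int_0^1m_s\,ds$. Stationarity and the martingale property give
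$$\mathbb E(Z_1-Z_0)^2=\mathbb EZ_1^2-\mathbb EZ_0^2=\mathbb E(2Jr_1+J^2)=2\int_0^1\mathbb E\Big[m_s\Big(r_1+\int_s^1m_u\,du\Big)\Big]ds=2\,\mathbb E[m_0r_0].$$
The last step holds because $r_1+\int_s^1m_u\,du=r_s+Z_1-Z_s$.

The right side equals $(\ell\otimes\ell)(k)$, so the continuous kernel $k$ is nonnegative definite. By Mercer's theorem, $k(x,y)=\sum_iq_i(x)q_i(y)$ uniformly, where the $q_i$ are continuous orthogonal eigenfunctions of $Q$. Then $Q^{1/2}W=\sum_i q_i\beta_i$, so equation (3) is (4). We have also shown that, for every $\ell$,
$$\sum_i\ell(q_i)^2=2\,\mathbb E\big[\ell(m(0))\,\ell(r(0))\big]=\mathbb E\big[\ell(Z(1)-Z(0))^2\big]. \tag{5}$$

### 4.2. A weighted inequality

**Lemma 1.** *Let $w(x)$ be a Lipschitz field of symmetric matrices with $w\ge cI$, $c>0$, and $|a\cdot\nabla w|\le\Lambda$. For every vector-valued $U\in L^2(V;H^1)$,*
$$2(wU,A_\varepsilon U)\le-\frac c{\varepsilon^2}\|LU\|^2+\frac{\Lambda^2}c\|U\|^2 .$$

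*Proof.* Integrating by parts and using $(w\bar U,LU)=0$, we get
$$2(wU,A_\varepsilon U)=\frac1\varepsilon\big((a\cdot\nabla w)U,U\big)-\frac2{\varepsilon^2}(wLU,LU).$$
Since $\bar a=0$, we have $((a\cdot\nabla w)\bar U,\bar U)=0$. So the first term equals
$$\frac1\varepsilon\big((a\cdot\nabla w)(U-\bar U),U+\bar U\big)\le\frac{2\Lambda}\varepsilon\|LU\|\,\|U\|\le\frac c{\varepsilon^2}\|LU\|^2+\frac{\Lambda^2}c\|U\|^2 .\qquad\blacksquare$$

### 4.3. A deterministic diffusion limit

Let $\mathcal P$ be a finite-dimensional space of real trigonometric polynomials. Let $\mathcal C$ be the space of continuous paths $b:[0,T]\to\mathcal P$ with $b(0)=0$. For Lipschitz $b\in\mathcal C$, put $\Gamma_\varepsilon(b)=\bar g$, where
$$\partial_tg=A_\varepsilon g+(\partial_tb)\,g,\qquad g(0)=f_0^\varepsilon .$$

**Lemma 2.** *For every $b\in\mathcal C$ there is a unique $\sigma=\Gamma(b)$ in $\mathcal X\cap L^2(0,T;H^1)$ such that*
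$$\partial_t(e^{-b}\sigma)=e^{-b}\operatorname{div}(K\nabla\sigma),\qquad\sigma(0)=\rho_0. \tag{6}$$
*If Lipschitz paths $b^\varepsilon\in\mathcal C$ converge uniformly to $b$ along a sequence $\varepsilon\to0$, then $\Gamma_\varepsilon(b^\varepsilon)\to\Gamma(b)$ in $\mathcal X$.*

*Proof. Uniqueness.* Let $\sigma$ be the difference of two solutions and put $u=e^{-b}\sigma$. Then $u\in L^2_tH^1$, $\partial_tu\in L^2_tH^{-1}$ and $u(0)=0$. Moreover,
$$\frac12\frac d{dt}\|u\|^2=-\big(K(\nabla u+u\nabla b),\nabla u-u\nabla b\big)\le(uK\nabla b,u\nabla b)\le C\|u\|^2 .$$
Hence $u=0$.

*Bounds.* Let $g^\varepsilon$ be the solution driven by $b^\varepsilon$, and put $\sigma^\varepsilon=\overline{g^\varepsilon}$. Since $\mathcal P$ is finite-dimensional, $e^{\pm b^\varepsilon}\to e^{\pm b}$ uniformly, together with all space derivatives. The equation for $g^\varepsilon$ reads
$$\partial_t(e^{-b^\varepsilon}g^\varepsilon)=e^{-b^\varepsilon}A_\varepsilon g^\varepsilon . \tag{7}$$
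With $w=e^{-2b^\varepsilon}$, this gives $\frac d{dt}(wg^\varepsilon,g^\varepsilon)=2(wg^\varepsilon,A_\varepsilon g^\varepsilon)$. By Lemma 1 and Gronwall's lemma,
$$\sup_{t\le T}\|g^\varepsilon\|^2+\frac1{\varepsilon^2}\int_0^T\|Lg^\varepsilon\|^2dt\le C .$$
Consequently, in $L^2_{t,x}$,
$$j^\varepsilon:=\varepsilon^{-1}\,\overline{ag^\varepsilon}=-\varepsilon^{-1}\,\overline{aLg^\varepsilon}=O(1),\qquad R^\varepsilon:=-\overline{a\otimes a\,Lg^\varepsilon}=O(\varepsilon).$$
Integrating (7) in $v$ against $1$ and against $\varepsilon a$ gives, in $L^2_tH^{-1}$,
$$\partial_t(e^{-b^\varepsilon}\sigma^\varepsilon)=-e^{-b^\varepsilon}\operatorname{div}j^\varepsilon, \tag{8}$$
$$\varepsilon^2\partial_t(e^{-b^\varepsilon}j^\varepsilon)=-e^{-b^\varepsilon}\big(j^\varepsilon+K\nabla\sigma^\varepsilon+\operatorname{div}R^\varepsilon\big). \tag{9}$$

*Limit.* The function $e^{-b^\varepsilon}\sigma^\varepsilon$ is bounded in $C_tL^2$ and, by (8), in $C^{1/2}_tH^{-1}$. By interpolation and Arzelà–Ascoli it is relatively compact in $\mathcal X$, and hence so is $\sigma^\varepsilon$.

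Take any subsequence along which $\sigma^\varepsilon\to\sigma$ in $\mathcal X$ and $(\sigma^\varepsilon,j^\varepsilon)\rightharpoonup(\sigma,j)$ in $L^2_{t,x}$. Passing to the limit in (9) in the sense of distributions gives $j=-K\nabla\sigma$. Since $K>0$, it follows that $\sigma\in L^2_tH^1$. Passing to the limit in (8) then gives (6). By uniqueness, the whole sequence converges.

This also proves existence, because every $b\in\mathcal C$ is a uniform limit of Lipschitz paths in $\mathcal C$. $\blacksquare$

### 4.4. The theorem for a truncated noise

Fix $\delta\in(0,1]$. Let $h\mapsto\tilde h$ be convolution in $x$ with a Fejér kernel, of order so high that
$$\|h-\tilde h\|_\infty\le\delta\quad\text{whenever}\quad\|h\|_{W^{1,\infty}}\le C_* .$$
This map does not increase the $W^{1,\infty}$ norm, and its range is a space $\mathcal P$ as in §4.3.

Let $\tilde f^\varepsilon$ solve (1) with $\tilde m$ in place of $m$ and the same initial datum, and let $\tilde\rho^\varepsilon$ be its density. Let $\tilde\rho$ solve (4) with $\tilde q_i$ in place of $q_i$, and with the same $\beta_i$ and $\rho_0$. This is allowed because $\sum_i\tilde q_i^2\le2C_*^2$ by (5). On solutions, the tilde only indicates that the noise has been truncated.

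**Lemma 3.** *For fixed $\delta$, $\tilde\rho^\varepsilon\to\tilde\rho$ in law in $\mathcal X$.*

*Proof.* Put
$$B^\varepsilon(t)=\varepsilon\int_0^{t/\varepsilon^2}\tilde m(s)\,ds,\qquad B=\sum_i\tilde q_i\beta_i,\qquad N=\tilde Z-\tilde Z(0).$$
Then $\tilde\rho^\varepsilon=\Gamma_\varepsilon(B^\varepsilon)$. The process $N$ is a $\mathcal P$-valued martingale with bounded jumps, and $B^\varepsilon=\varepsilon N(\cdot/\varepsilon^2)+O(\varepsilon)$ uniformly.

For $\ell\in\mathcal P^*$, the quadratic variation $[\ell(N)]$ is an increasing additive functional of the stationary process $(m,r)$. By Birkhoff's theorem and monotonicity, $[\ell(N)]_t/t$ converges almost surely and in $L^1$. The limit is invariant under all time shifts, so it is constant. By (5), it equals
$$\mathbb E\big[\ell(N(1))^2\big]=\sum_i\ell(\tilde q_i)^2 .$$
By polarization and (T3), $B^\varepsilon\to B$ in law. All these paths are continuous, so the convergence holds in $\mathcal C$. Lemma 2 and (T4) now give $\tilde\rho^\varepsilon\to\Gamma(B)$ in law.

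It remains to check that $\Gamma(B)=\tilde\rho$. For smooth $\varphi(x)$, the process $X=\varphi e^{-B}$ satisfies
$$dX=\tfrac12\sum_i\tilde q_i^2X\,dt-\sum_i\tilde q_iX\,d\beta_i .$$
It has the integrability required in (T5), since $B$ is a finite-dimensional Brownian motion. In the product rule for $(\tilde\rho,X)$, the stochastic integrals cancel, and $\sum_i(\tilde q_i^2\tilde\rho,X)$ has coefficient $\frac12+\frac12-1=0$. What remains is
$$d(\tilde\rho,\varphi e^{-B})=-\big(K\nabla\tilde\rho,\nabla(\varphi e^{-B})\big)\,dt .$$
Letting $\varphi$ run through the trigonometric basis shows that $\tilde\rho$ almost surely solves (6) with $b=B$. $\blacksquare$

### 4.5. Removing the truncation

**Lemma 4.** *There are constants $c_0,C>0$, independent of $\varepsilon$ and $\delta$, such that for $\varepsilon\le c_0\delta$,*
$$\mathbb P\Big(\sup_{t\le T}\|f^\varepsilon-\tilde f^\varepsilon\|>\sqrt\delta\Big)\le C\delta,\qquad\mathbb P\Big(\sup_{t\le T}\|\rho-\tilde\rho\|>\sqrt\delta\Big)\le C\delta .$$

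*Proof.* All constants in this proof are independent of $\varepsilon$ and $\delta$. For $h\in C(\mathbb T^d)$, define
$$\hat h=\begin{pmatrix}h&0\\(h-\tilde h)/\delta&\tilde h\end{pmatrix},\qquad\text{so that}\qquad\hat h\begin{pmatrix}y\\(y-z)/\delta\end{pmatrix}=\begin{pmatrix}hy\\(hy-\tilde hz)/\delta\end{pmatrix}.$$
By the choice of the truncation,
$$|\hat m|+|\hat r|\le C,\qquad|\nabla\hat r|\le C/\delta. \tag{10}$$

*The kinetic equation.* Below, $\hat m,\hat r,\hat Z$ and the filtration are taken at time $t/\varepsilon^2$. The vector $U=\big(f^\varepsilon,(f^\varepsilon-\tilde f^\varepsilon)/\delta\big)$ solves
$$\partial_tU=A_\varepsilon U+\varepsilon^{-1}\hat mU,\qquad U(0)=(f_0^\varepsilon,0).$$
By (T1), we may assume $f_0^\varepsilon\in L^2(V;H^1)$. Put
$$w=I+\varepsilon(\hat r+\hat r^{\top}),\qquad\Theta=(wU,U),\qquad D=2(wU,\partial_tU)-2\varepsilon^{-1}(U,\hat mU).$$

We claim that $\Theta_t-\int_0^tD_s\,ds$ is a martingale. By (H),
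$$Y_t:=w_t+\varepsilon^{-1}\int_0^t(\hat m+\hat m^\top)\,ds=I+\varepsilon(\hat Z+\hat Z^\top)$$
is a bounded martingale on $[0,T]$. The process $G=\overline{U\otimes U}$ is adapted and Lipschitz in time with values in $L^1_x$, with deterministic bounds. Write $\langle Y,G\rangle=\int\operatorname{tr}(YG)\,dx$. Fubini's theorem gives
$$\Theta_t-\Theta_s-\int_s^tD_u\,du=\langle Y_t-Y_s,G_s\rangle+\int_s^t\langle Y_t-Y_u,\partial_uG_u\rangle\,du .$$
The right side has zero conditional expectation at time $s$, which proves the claim.

By (10), if $\varepsilon\le c_0\delta$ with $c_0$ small, then $\frac12I\le w\le2I$ and $|a\cdot\nabla w|\le1$. The terms $\varepsilon^{-1}(U,\hat mU)$ cancel in $D$, and Lemma 1 gives
$$D=2(wU,A_\varepsilon U)+2\big((\hat r+\hat r^\top)U,\hat mU\big)\le C\|U\|^2\le2C\,\Theta .$$
By (T2), $\mathbb P(\sup_{t\le T}\|U\|^2>1/\delta)\le C\delta$. This implies the first bound.

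*The limit equation.* The vector $U=\big(\rho,(\rho-\tilde\rho)/\delta\big)$ solves (4) with the matrices $\hat q_i$ in place of $q_i$, and with $U(0)=(\rho_0,0)$. Each entry of $\hat h(x)$ is a bounded linear functional of $h$. So (5) and (10) give
$$\sum_i|\hat q_i(x)|^2\le2\,\mathbb E\big[|\hat m(0,x)|\,|\hat r(0,x)|\big]\le C .$$
By (T5), the drift of $\|U\|^2$ is
$$-2(K\nabla U,\nabla U)+\sum_i(\hat q_i^2U,U)+\sum_i\|\hat q_iU\|^2\le C\|U\|^2 .$$
Now (T2) gives the second bound. $\blacksquare$

### 4.6. Conclusion

Let $\Phi:\mathcal X\to\mathbb R$ be bounded and Lipschitz. The norm of $\mathcal X$ is dominated by $\sup_t\|\cdot\|$, and $\|\rho^\varepsilon-\tilde\rho^\varepsilon\|\le\|f^\varepsilon-\tilde f^\varepsilon\|$. So for $\varepsilon\le c_0\delta$, Lemma 4 gives
$$|\mathbb E\Phi(\rho^\varepsilon)-\mathbb E\Phi(\rho)|\le|\mathbb E\Phi(\tilde\rho^\varepsilon)-\mathbb E\Phi(\tilde\rho)|+C_\Phi\sqrt\delta .$$
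Let $\varepsilon\to0$, using Lemma 3, and then let $\delta\to0$. The theorem is proved. $\blacksquare$

## 5. Supplement: strong convergence

This section is not needed for the theorem. It is a direct version of the compensated compactness argument known in the deterministic case [DGP].

**Proposition.** *Under the same assumptions, $\rho^\varepsilon\to\rho$ in law in $\mathcal X\cap L^2((0,T)\times\mathbb T^d)$.*

*Proof.* The norm of this space is also dominated by $\sup_t\|\cdot\|$. So §§4.4–4.6 apply unchanged once we show that the convergence in Lemma 2 holds in $L^2_{t,x}$.

In the setting of that lemma, put $u=e^{-b^\varepsilon}\sigma^\varepsilon$ and $J=e^{-b^\varepsilon}j^\varepsilon$. Let $\Pi_n$ be the projection onto the Fourier modes $|\xi|>n$, and set
$$z=\nabla(-\operatorname{div}K\nabla)^{-1}\Pi_nu .$$
Then $(K\nabla u,z)=\|\Pi_nu\|^2$. Uniformly in time, $\|z\|\le C/n$, $\|\nabla z\|\le C$ and $\|J\|\le C/\varepsilon$. By (8), $\partial_tz$ is bounded in $L^2_{t,x}$. Testing (9) against $z$ gives
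$$\int_0^T\|\Pi_nu\|^2dt=\int_0^T\Big[\big(R^\varepsilon,\nabla(e^{-b^\varepsilon}z)\big)-(J+uK\nabla b^\varepsilon,z)+\varepsilon^2(J,\partial_tz)\Big]dt-\varepsilon^2(J,z)\Big|_0^T\le C\Big(\varepsilon+\frac1n\Big).$$
The modes $|\xi|\le n$ of $u$ converge uniformly in time by Lemma 2. Letting $\varepsilon\to0$ and then $n\to\infty$ shows that $u$, and hence $\sigma^\varepsilon$, converges in $L^2_{t,x}$. $\blacksquare$
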